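# A short proof of the Karshon–Slimowitz shortening theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karshon and Slimowitz proved that a Hamiltonian circle action with an isolated, non-semifree maximum can be shortened in Hofer's metric by $2d/9$, for every $d$ smaller than the gap between the two largest critical values of the momentum map. We give a short proof that uses one explicit autonomous flow and the inequality $\ddot u+u\ge d/2$. It improves $2d/9$ to $d/3$, which is optimal for the positive Hofer length.

## 1. Known and new results

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold, and define $X_F$ by $\iota(X_F)\omega=-dF$. Suppose a loop $\gamma$ in $\operatorname{Ham}(M,\omega)$ is generated by $K_t$, normalized by $\int_M K_t\,\omega^n=0$. Its positive, negative and total Hofer lengths are
$$\ell_+(\gamma)=\int_0^1\max K_t\,dt,\qquad \ell_-(\gamma)=-\int_0^1\min K_t\,dt,\qquad \ell=\ell_++\ell_-.$$

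Throughout, $\psi=\{\psi_t\}_{t\in\mathbb R/\mathbb Z}$ is a nontrivial Hamiltonian circle action with normalized momentum map $H$, and
$$N=\max H-H.$$
Call a loop **$\alpha$-confined** if its normalized Hamiltonian equals $H$ outside $\{N<\alpha\}$ and takes values in $(\max H-\alpha,\max H]$ on that set. If $\alpha\le\max H-\min H$, such a loop has $\ell_-=\ell_-(\psi)$ and $\ell_+\le\ell_+(\psi)$.

**Theorem 1.** *Suppose that $H$ attains its maximum at an isolated fixed point $p$, and that one of the isotropy weights at $p$ is $-k$, with $k\ge2$. Let $\alpha$ be the gap between the two largest critical values of $H$, let $0<d<\alpha$, and put*
$$\theta=\frac{\lfloor k/2\rfloor}{k}\in\Big[\frac13,\frac12\Big].$$
*Then $\psi$ can be deformed, through $\alpha$-confined loops, to a loop of Hofer length at most $\ell(\psi)-\theta d$.*

Length varies continuously along the deformation, so every smaller amount of shortening is attained exactly.

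**Previous results.** Ustilovsky [U] proved that some shortening is possible under these hypotheses. Polterovich [P, Chapter 8] shortened non-effective actions by writing them as products and conjugating one factor.

The best quantitative result I know of is the main theorem of Karshon and Slimowitz [KS, Theorem 3.1 and Remarks 3.2, 3.4]. It is Theorem 1 with $\theta d$ replaced by $\theta(1-\theta)d$:

| | $k$ even | $k$ odd | worst case ($k=3$) |
|---|---|---|---|
| [KS] | $d/4$ | $(1-k^{-2})d/4$ | $2d/9$ |
| Theorem 1 | $d/2$ | $(1-k^{-1})d/2$ | $d/3$ |

Theirs is the only proof I know of such an estimate. It quotes a large Darboux chart from [KT] and reduces shortening to a displacement problem. It then moves a disc into a slit disc, moves that into an annulus, and carries out this construction in smooth families with control of supports [KS, §§5–8].

**What is new.** We keep Polterovich's conjugation, in the localized form used in [KS], but need no displacement construction. The conjugating map is the flow of a single function, a multiple of $\operatorname{Im}(z_1)f(N)$. Differentiating $N$ twice along this flow gives the whole estimate. The deformed Hamiltonian is a convex combination of two rearrangements of $H$, so confinement is immediate.

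Section 2 is the complete proof, including the large chart. The improved constant shows that the estimate of [KS] is never sharp, which answers the first question at the end of their §3. Section 3 shows that $\theta$ is optimal for $\ell_+$. For completeness, Section 4 gives short proofs of the remaining theorems of [KS], one of them under a weaker hypothesis.

**Background used.** We use elementary Morse theory and three standard facts.

* The level sets of $H$ are connected [A, GS].
* The equivariant Darboux–Weinstein theorem [W] says that two invariant symplectic forms which agree at the points of a compact invariant submanifold are identified near it by an equivariant diffeomorphism fixing it. In particular, near an isolated maximum with weights $-k_1,\dots,-k_n$, there are Darboux coordinates in which $N=\pi\sum k_j|z_j|^2$.
* If $A_t$ and $B_t$ generate $\phi_t$ and $\chi_t$, and $g$ is symplectic, then
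$$\phi_t\circ g^{-1}\chi_t g\quad\text{is generated by}\quad A_t+B_t\circ g\circ\phi_t^{-1}.\tag{1}$$

## 2. Proof of Theorem 1

Let $-k_1,\dots,-k_n$ be the weights at $p$, with $k_1=k$. Put $U=\{N<\alpha\}$ and $Q(z)=\pi\sum k_j|z_j|^2$.

### Step 1. The set $U$ is an ellipsoid

This is known [KT, Proposition 2.8]. We prove it by the Liouville flow argument used in [KZ].

By connectedness of levels, $N^{-1}(0)=\{p\}$. Thus $N\colon U\to[0,\alpha)$ is proper, and its only critical point is a nondegenerate minimum. So $U$ is contractible, and $\omega=d\lambda$ on $U$. By averaging, take $\lambda$ invariant.

Cartan's formula gives $d(\lambda(X_N)-N)=0$. Evaluating at $p$ gives $\lambda(X_N)=N$. The vector field $Z$ defined by $\iota(Z)\omega=\lambda$ therefore satisfies
$$\mathcal L_Z\omega=\omega,\qquad dN(Z)=\lambda(X_N)=N.$$
Its flow $Z_t$ multiplies both $\omega$ and $N$ by $e^t$. By properness, $Z_t(m)$ exists as long as $e^tN(m)<\alpha$.

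For small $\delta$, take a Darboux chart $\varphi$ from $\{Q<\delta\}$ onto $\{N<\delta\}$ with $N\circ\varphi=Q$. Let $e^T=\alpha/\delta$. Then $z\mapsto Z_T(\varphi(e^{-T/2}z))$ is a symplectomorphism from $\{Q<\alpha\}$ onto $U$ that pulls $N$ back to $Q$.

In these coordinates, write $z_1=x+iy$ and
$$N=c|z_1|^2+W,\qquad c=\pi k,\qquad W=\pi\sum_{j\ge2}k_j|z_j|^2.$$

### Step 2. The flow

**Lemma.** *There is a compactly supported Hamiltonian flow $g_s$ on $U$ that preserves $W$ and satisfies*
$$N+N\circ g_\pi\ge d.$$

*Proof.* Since $d<\alpha$, there is a smooth function $\sigma$ on $[0,\sqrt\alpha]$ that vanishes near $0$ and satisfies $0\le\sigma'\le1$ and $\sigma(\sqrt\alpha)=\sqrt d$. Put $f(\nu)=\sigma(\sqrt{\alpha-\nu})$. Then $f$ vanishes near $\alpha$. Since $0\le\sigma(r)\le r$ and $f(0)^2=d$, we have
$$2ff'\ge-1,\qquad\text{and hence}\qquad f(\nu)^2\ge d-\nu.\tag{2}$$

Let $g_s$ be the flow of $G=-yf(N)/(2\sqrt c)$. Writing $f,f'$ for $f(N),f'(N)$, its vector field is
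$$X_G=\frac1{2\sqrt c}\big(f\,\partial_x-yf'\,X_N\big).$$
The field $X_N$ annihilates $N$ and $W$, and $X_Nx=-2cy$. Along any trajectory of $g_s$, therefore,
$$\dot W=0,\qquad \dot N=\sqrt c\,xf,\qquad \dot x=\frac{f+2cy^2f'}{2\sqrt c}.$$
Differentiate again, and use (2) and $c|z_1|^2\le N$:
$$\ddot N=\tfrac12f^2+c|z_1|^2ff'\ \ge\ \tfrac12(d-N)-\tfrac12N=\tfrac d2-N.$$
For any $z\in U$, put $u(s)=N(g_s(z))$. Integration by parts gives
$$u(0)+u(\pi)=\int_0^\pi(\ddot u+u)\sin s\,ds\ \ge\ \frac d2\int_0^\pi\sin s\,ds=d.\qquad\square$$

### Step 3. The loops

Put $F=-\pi\lfloor k/2\rfloor|z_1|^2=\theta(W-N)$. Let $R_t$ and $S_t$ be the flows of $F$ and $H-F$ on $U$. They rotate the coordinates at integer speeds, and $\psi_t=S_tR_t$. For $0\le s\le\pi$, define the loop
$$\gamma^s_t=S_t\circ g_s^{-1}R_t\,g_s.$$
Since $g_s$ preserves $W$, we have $F\circ g_s-F=\theta(H\circ g_s-H)$. Also, $S_t$ preserves $H-F$. So by (1), $\gamma^s$ is generated by
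$$K^s_t=(H-F+F\circ g_s)\circ S_t^{-1}=\big((1-\theta)H+\theta\,H\circ g_s\big)\circ S_t^{-1}.\tag{3}$$
Where $N$ is close to $\alpha$, we have $\gamma^s_t=\psi_t$ and $K^s_t=H$. Extend both to $M$ by these formulas. This gives a smooth family of Hamiltonian loops with $\gamma^0=\psi$.

The maps $g_s$ and $S_t$ preserve $U$ and its volume form. Hence (3) shows that $K^s_t$ is normalized and that $\gamma^s$ is $\alpha$-confined. In particular, $\ell_-$ does not change.

Finally, $1-\theta\ge\theta$, so on $U$ the Lemma gives
$$\max H-K^\pi_t\ \ge\ \theta\,(N+N\circ g_\pi)\circ S_t^{-1}\ \ge\ \theta d.$$
Outside $U$, the left side is $N\ge\alpha>\theta d$. Thus $\ell_+(\gamma^\pi)\le\ell_+(\psi)-\theta d$. This proves Theorem 1. $\blacksquare$

**Where the flow comes from.** Take $n=1$ and collapse the boundary of the disc $\{N\le d\}$ to obtain a sphere. The function $y\sqrt{d-N}$ generates rotation about a horizontal axis, and the half-turn replaces $N$ by $d-N$. The conditions (2) let us smooth this function at the collapsed circle while keeping $\ddot N+N=d/2$ as an inequality.

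## 3. Optimality

This section alone uses a result from holomorphic curve theory: *a Hamiltonian circle action that is semifree near its maximum minimizes $\ell_+$ in its homotopy class.* It follows from McDuff and Tolman's computation of the Seidel element [MT]; see [S1, §1].

**Proposition.** *For each $k\ge2$ there is an effective action satisfying the hypotheses of Theorem 1 for which no deformation decreases $\ell_+$ by more than $\theta\alpha$.*

*Proof.* Take $S^2\times S^2$ with factors of areas $1$ and $k$, rotated at speeds $k$ and $1$ respectively. The critical values of $H$ are $k,0,-k$, so $\alpha=\ell_+(\psi)=k$. The weights at the maximum are $-k,-1$.

Since $\pi_1(SO(3))=\mathbb Z/2$, this loop is homotopic to the action with speeds $(e,1)$, where $e\in\{0,1\}$ and $e\equiv k \pmod 2$. That action is semifree and has $\ell_+=(k+e)/2$. So $\ell_+$ can decrease by at most $(k-e)/2=\theta\alpha$. $\square$

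The Proposition concerns $\ell_+$. The total length can sometimes be reduced further by also working at the minimum.

## 4. The other theorems of Karshon and Slimowitz

Now let the maximum set $B=\{N=0\}$ have any dimension. Write its normal bundle as $E=E_1\oplus\dots\oplus E_r$, where the circle acts on $E_j$ with weight $-k_j$.

**Theorem 2.** *Fix $0<\beta\le\max H-\min H$. In each of the following two cases, $\psi$ can be deformed through $\beta$-confined loops to a strictly shorter loop.*

*(a) Put $m=\min k_j-1$. For every neighbourhood of $B$ there are symplectomorphisms $b_1,\dots,b_m$, joined to the identity by symplectic isotopies supported in that neighbourhood, with $B\cap b_1(B)\cap\dots\cap b_m(B)=\emptyset$.*

*(b) The bundle $\bigoplus_jE_j^{\oplus(k_j-1)}$ has a nowhere vanishing section.*

*In addition:*

*(c) If $B$ is a point with weights $-k_1,\dots,-k_n$, there is a smooth family of $\beta$-confined loops $\gamma^\lambda$, for $\lambda$ near $0\in\mathbb C^{\sum(k_j-1)}$, such that $\gamma^0=\psi$ and $\ell(\psi)-\ell(\gamma^\lambda)$ is a positive definite quadratic form in $\lambda$.*

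Parts (a) and (c) give Theorems 3.7 and 3.17 of [KS]. For the exact Morse index of nondegenerate geodesics, see Savelyev [S2].

The bundle in (b) is the obstruction bundle of [MT]. Part (b) implies [KS, Theorem 3.9], which assumes $k'$ sections with no common zero in an invariant subbundle whose weights all have absolute value greater than $k'$. Indeed, the $E_j$-components of those sections vanish unless $k_j-1\ge k'$. Padded with zeros, they form a section as in (b).

The proof uses the products of conjugates from [KS]. Averaging replaces their minimal coupling constructions, and one formula handles all three parts.

*Proof.* **A local torus action.** Using an invariant compatible metric, identify a neighbourhood of $B$ with a disc bundle in $E$, with fibre coordinates $v_j\in E_j$. The torus $(S^1)^r$ rotates the summands and preserves $\omega$ at the points of $B$. So the torus average of $\omega$ agrees with $\omega$ there. By the Darboux–Weinstein theorem for the original circle action, we may assume that $\omega$ is torus invariant.

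Let $I_j$ be the Hamiltonian of the $j$th circle factor that vanishes on $B$. It exists because the neighbourhood deformation retracts to $B$, which the torus fixes. Then $N=\sum k_jI_j$.

Both $I_j$ and $dI_j$ vanish on the connected fixed set $\{v_j=0\}$. At $B$, the Hessian of $I_j$ is that of $\pi|v_j|^2$. Taylor's formula in $v_j$ therefore gives, on a smaller neighbourhood,
$$I_j\ge|v_j|^2.\tag{4}$$
In case (c), simply take $r=n$ and $I_j=\pi|z_j|^2$ in a Darboux chart.

**The loops.** Choose $0<\delta\le\beta/r$ so that the closure of $V=\{N<\delta\}$ lies in this neighbourhood. Let $R^j_t$ be the flow of $-I_j$. For $0\le l<k_j$, let $g_{jl}$ be the endpoint of a symplectic isotopy compactly supported in $V$, with $g_{j0}=\mathrm{id}$. Fix an order of the pairs $(j,l)$, and define on $V$
$$\gamma_t=\prod_{j,l}g_{jl}^{-1}R^j_t\,g_{jl}.$$
By (1), this loop is generated by $\max H-D_t$, where
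$$D_t=\sum_{j,l}I_j\circ g_{jl}\circ P_{jl,t}^{-1}$$
and $P_{jl,t}$ is the product of the factors preceding $(j,l)$. Near $\partial V$ we have $\gamma_t=\psi_t$ and $D_t=N$. Extend both to $M$ by these formulas.

Preservation of volume gives $\int_VD_t\,\omega^n=\int_VN\,\omega^n$. Since $0\le I_j<\delta/k_j$ on $V$, we have $0\le D_t<r\delta\le\beta$ there. Thus $\gamma$ is $\beta$-confined, and the isotopies of the $g_{jl}$ join it to $\psi$ through such loops. Moreover,
$$\ell(\psi)-\ell(\gamma)=\int_0^1\min_MD_t\,dt.\tag{5}$$
The integrand is continuous and nonnegative. So $\gamma$ is strictly shorter if $D_0=\sum I_j\circ g_{jl}$ has no zero in $V$. The terms with $l=0$ force any zero to lie in $B$.

**(a)** Choose the $b_l$ for the neighbourhood $\{N<\delta/2\}$. Put $g_{jl}=b_l^{-1}$ for $1\le l\le m$, and $g_{jl}=\mathrm{id}$ otherwise. A zero of $D_0$ would lie in $B\cap b_1(B)\cap\dots\cap b_m(B)$, which is empty.

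**(b)** Write the section as $(s_{jl})_{1\le l<k_j}$. Cut off the fibrewise linear function $v\mapsto-\omega(s_{jl},v)$ inside $V$, leaving it unchanged near $B$. Its Hamiltonian vector field equals $s_{jl}$ along $B$. Let $g_{jl}$ be its time-$\varepsilon$ flow.

For $q\in B$, the $v_j$-coordinate of $g_{jl}(q)$ has norm $\varepsilon|s_{jl}(q)|+O(\varepsilon^2)$, uniformly in $q$. By (4),
$$D_0(q)\ge\varepsilon^2\sum_{j,\ l\ge1}|s_{jl}(q)|^2-O(\varepsilon^3).$$
Since $B$ is compact, this is positive on all of $B$ for small $\varepsilon>0$.

**(c)** For $l\ge1$, take the linear Hamiltonian that translates $z_j$ by $\lambda_{jl}$. Multiply it by a fixed cutoff that is supported in $V$ and equals $1$ near $0$. Let $g_{jl}$ be the time-one map of the product.

For small $\lambda$, the cutoff has no effect on a fixed small set $\{N\le\eta\}$. There each $g_{jl}P_{jl,t}^{-1}$ is a composition of rotations and translations, and is jointly linear in $(z,\lambda)$. So on this set $D_t=q_t(z,\lambda)$, a nonnegative quadratic form with $q_t(z,0)=N(z)$.

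Completing the square shows that $\mu_t(\lambda)=\min_zq_t(z,\lambda)$ is a nonnegative quadratic form, continuous in $t$, and that the minimum is attained at $z=O(|\lambda|)$. For small $\lambda$, continuity gives $D_t\ge\eta/2$ outside $\{N\le\eta\}$. Hence $\min_MD_t=\mu_t(\lambda)$.

Finally, $q_0=\pi\sum_{j,l}|z_j+\lambda_{jl}|^2$, with $\lambda_{j0}=0$, is positive definite. Therefore so are $\mu_0$ and $\int_0^1\mu_t\,dt$. Equation (5) completes the proof. $\blacksquare$
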